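\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\def\div{\nabla\cdot}

\title[Large radial solutions of the Euler-Alignment system]{Global regularity for the multi-dimensional Euler-Alignment system with strongly singular weights and large radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the pressureless Euler-Alignment system in $\R^n$, $n\ge2$, with communication weight $|x|^{-n-\alpha}$. For large data, global regularity has been known only for flows whose spectral gap vanishes, such as one-dimensional and unidirectional flows. We prove that in every dimension, if $\alpha>0$ is below a dimensional constant, then all smooth radial data without vacuum generate global smooth solutions. There is no condition on the size or the sign of the data. For all $\alpha<1/2$, we show that a radial solution can break down only if the velocity gradient blows up near the origin, and that expanding flows never break down. The main new tool is a maximum principle for the momentum of spherical shells.
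\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the Euler-Alignment system in $\R^n$,
\begin{align}
&\pa_t\rho+\div(\rho\bu)=0,\label{eq:rho}\\
&\pa_t\bu+\bu\cdot\nabla\bu=\int\psi(|x-y|)(\bu(y)-\bu(x))\rho(y)\,dy.\label{eq:u}
\end{align}
It describes a large Cucker-Smale flock \cite{CS,HaT} through its density $\rho$ and velocity $\bu$. Whether smooth solutions persist depends on the singularity of the \emph{communication weight} $\psi$ at zero.

The regularity theory is built on the quantity $G=\div\bu+\psi*\rho$, introduced in \cite{CCTT}. It satisfies
\begin{equation}\label{eq:G}
\pa_tG+\div(G\bu)=(\div\bu)^2-\operatorname{tr}\big((\nabla\bu)^2\big).
\end{equation}
The right side, known as the \emph{spectral gap}, is zero when $n=1$. For $n\ge2$ it is quadratic in $\nabla\bu$ and has no sign. It is the main obstacle in higher dimensions.

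\subsection{Bounded and weakly singular interactions}
A locally integrable weight leads to critical thresholds \cite{TT}. In one dimension the solution is global if $\inf G_0>0$ and blows up if $\inf G_0<0$. This was proved in \cite{CCTT} for bounded weights, and by Tan \cite{Tan20} for weakly singular ones. For $n\ge2$ and bounded weights, sufficient conditions for regularity or for blowup are given in \cite{TT,HeT,CT}. Radial flows are studied in \cite{Tan21}, and both behaviors occur in this class.

\subsection{Strongly singular interaction}
Now let
\begin{equation}\label{eq:psi}
\psi(r)=r^{-n-\alpha},\qquad 0<\alpha<2.
\end{equation}
Then $\psi*\rho$ is replaced by a negative multiple of $(-\Delta)^{\alpha/2}\rho$, and \eqref{eq:G} remains valid. The threshold is known to disappear in two cases where the spectral gap vanishes.

\begin{theorem}[\cite{DKRT,ST,LS,LMTX,TX}]
Consider \eqref{eq:rho}--\eqref{eq:u} with the weight \eqref{eq:psi} and smooth periodic data, $\rho_0>0$. If $n=1$, or if $\bu_0$ is everywhere parallel to a fixed vector, then the solution is globally smooth.
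\end{theorem}

The case $n=1$ is due to Do, Kiselev, Ryzhik and Tan \cite{DKRT} and to Shvydkoy and Tadmor \cite{ST}. Unidirectional flows were treated in \cite{LS} for $\alpha>1$, in \cite{LMTX} for $\alpha=1$, and recently by Tan and Xue \cite{TX} for $\alpha<1$. The assumption $\rho_0>0$ cannot be dropped \cite{AC}. When the spectral gap is present, the global results that we know of require small data \cite{Shv,DMPW}. See \cite{TX} for the current state of the problem.

\subsection{Radial flows}
We consider data of arbitrary size such that
\begin{equation}\label{eq:data}
\rho_0=\rho_0(|x|),\quad \bu_0=u_0(|x|)\frac{x}{|x|},\quad \inf\rho_0>0,\quad (\rho_0-\rho_\infty,\bu_0)\in H^\infty(\R^n),
\end{equation}
where $\rho_\infty>0$ is a constant and $H^\infty=\bigcap_NH^N$. Our main result is the following.

\begin{theorem}[Global regularity]\label{thm:main}
For every $n\ge2$ there is $\alpha_0>0$, depending only on $n$, with the following property. If $0<\alpha\le\alpha_0$, then for all data satisfying \eqref{eq:data}, the system \eqref{eq:rho}--\eqref{eq:u} with the weight \eqref{eq:psi} has a unique global solution
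\[(\rho-\rho_\infty,\bu)\in C^1([0,\infty);H^\infty(\R^n)),\qquad\rho>0.\]
\end{theorem}

Thus a weight just beyond the integrable range prevents shocks, implosion and cavitation for all radial data. These are the weights with the weakest dissipation. In particular, the fractional Burgers equation, obtained by freezing $\rho$ in \eqref{eq:u}, forms shocks for every $\alpha<1$ \cite{KNS}. We do not compute $\alpha_0$. The next two results hold in an explicit range.

\begin{theorem}[Blowup criterion]\label{thm:crit}
Let $n\ge2$, $0<\alpha<1/2$, and assume \eqref{eq:data}. If the maximal time of existence $T_*$ is finite, then
\[\sup_{t<T_*}\ \sup_{x\ne0}\frac{|\bu(x,t)|}{|x|}=\infty.\]
\end{theorem}

Since $\bu$ is bounded, this supremum can diverge only near $x=0$.

\begin{theorem}[Expanding flows]\label{thm:exp}
Let $n\ge2$, $0<\alpha<1/2$, and assume \eqref{eq:data} with $u_0\ge0$. Then the solution is globally smooth.
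\end{theorem}

Here $u_0'$ may be arbitrarily negative.

We outline the proof. As in \cite{Tan21}, the key unknown is $b=u/r$, $r=|x|$. The integral of the spectral gap over a centered ball is nonnegative, and this excludes implosion. The same term pushes mass away from the origin. It could therefore create a vacuum there and turn off the dissipation, an effect that is critical with respect to scaling. To rule it out, we prove the subcritical estimate
\begin{equation}\label{eq:key}
|b(r,t)|\le C\Big(1+\int_{|y|>r}\frac{\rho(y,t)}{|y|^{n+\alpha}}\,dy\Big)^{\frac1{n+\alpha}}.
\end{equation}
A direct pointwise comparison does not give \eqref{eq:key}, because a thin dense shell next to the contact point may exert an arbitrarily large force. We instead propagate a bound on the momenta of all spherical shells at once, so that the singular forces inside a shell cancel. This is related in spirit to mass comparison for radial aggregation-diffusion equations, as in \cite{KY}. The remaining steps use the nonlinear maximum principle \cite{CV,DKRT} and the two-point method of \cite{KNV}.

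\medskip
Section \ref{sec:local} contains the local theory, and Section \ref{sec:radial} the radial form of the system. Estimate \eqref{eq:key} is proved in Section \ref{sec:max}. In Section \ref{sec:origin} we deduce from it that $b$ is bounded. Section \ref{sec:reg} proves Theorem \ref{thm:crit}, and then Theorems \ref{thm:main} and \ref{thm:exp}. Section \ref{sec:end} comments on the limits of the method.

\section{Local wellposedness and blowup criterion}\label{sec:local}
From now on $n\ge2$, $0<\alpha<1/2$ and $p=n+\alpha$. After multiplying $\rho$ by a constant, we may take $\psi(r)=r^{-p}/|\Sp^{n-1}|$. Set
\[\cL_df(x)=\frac1{|\Sp^{d-1}|}\int_{\R^d}\frac{f(x)-f(x+z)}{|z|^{d+\alpha}}\,dz,\qquad G=\div\bu-\cL_n\rho.\]
The right side of \eqref{eq:u} is $\cC(\bu,\rho)=\bu\,\cL_n\rho-\cL_n(\rho\bu)$. Taking the divergence of \eqref{eq:u} and using \eqref{eq:rho} gives \eqref{eq:G}.

\begin{theorem}[Local wellposedness]\label{thm:local}
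For data satisfying \eqref{eq:data} there is a unique maximal solution $(\rho-\rho_\infty,\bu)\in C^1([0,T_*);H^\infty)$. It is radial, $\rho>0$, and $|\bu|\le\|\bu_0\|_{L^\infty}$. If $T_*<\infty$, then $M(t)=\|\rho\|_{C^1}+\|\bu\|_{C^{3/2}}$ is unbounded on $[0,T_*)$.
\end{theorem}

\begin{proof}
On the torus, see \cite[Theorem 1.1]{LS}. The solution is constructed there by adding $\eps\Delta$ to both equations, which adds $\eps\Delta G$ to \eqref{eq:G}. We give the a priori estimate that this construction needs on $\R^n$. For an integer $N>n/2+2$ let
\[X^2=\|\bu\|_{H^{N+1}}^2+\|G\|_{H^N}^2+\|\rho-\rho_\infty\|_{H^N}^2.\]
Then $\|\rho-\rho_\infty\|_{H^{N+\alpha}}\le CX$ and $M\le C(1+X)$. We claim that $\frac d{dt}X^2\le CMX^2$.

The usual product estimates handle \eqref{eq:rho}, \eqref{eq:G} and the transport term in \eqref{eq:u}. It remains to consider $\cC(\pa^i\bu,\pa^j\rho)$ with $i+j=N+1$. For $j=0$, symmetrization gives $\int f\,\cC(f,\rho)\le\frac12\int f^2\cL_n\rho$, which also gives the $L^2$ estimate. For $i,j\ge1$, the $L^2$ norm is at most $CMX$ by the fractional Leibniz rule and interpolation. For $i=0$ we use
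\[\|\cC(\bu,\pa f)\|_{L^2}\le CM\|f\|_{H^\alpha}.\]
To see this, write $\bu(x+z)-\bu(x)=\chi(z)\,z\cdot\nabla\bu(x)+R(x,z)$, where $\chi$ is a cutoff equal to $1$ near $0$. The first part yields $\nabla\bu$ times a Fourier multiplier of order $\alpha$ applied to $f$. In the second part we integrate by parts, and $|\nabla_z(\psi R)|\le CM|z|^{-p}\min\{|z|^{1/2},1\}$ is integrable.

Existence and the blowup criterion follow. The same estimates with $N=0$, applied to the difference of two solutions, give uniqueness and hence radial symmetry. Positivity of $\rho$ follows from \eqref{eq:rho}, and the bound on $\bu$ is the maximum principle for \eqref{eq:u}.
\end{proof}

We fix a finite $T\le T_*$ and work on $[0,T)$. Unless stated otherwise, constants $c,C>0$ may depend on $n,\alpha,T$ and the data, but not on $t$. A dot denotes the derivative along characteristic paths, and $[f]_\gamma$ is the H\"older seminorm. Note that $\rho-\rho_\infty$, $\bu$ and their derivatives tend to zero at infinity, uniformly on compact time intervals. Hence the extrema and first contact points used below are attained.

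The next lemma states the ideas of \cite{CV} and \cite{KNV} in the form we need.

\begin{lemma}\label{lem:L}
Let $f$ be bounded and Lipschitz on $\R^d$.
\begin{enumerate}
\item[(i)] Suppose that $f\ge0$ has its maximum at $x$, and that its integral over every unit ball is at most $M$. Then $\cL_df(x)\ge Kf(x)-C(K)M$ for every $K>0$.
\item[(ii)] Suppose that $[f]_\gamma\le K$ with $0<\gamma<1$, and $f(x)-f(y)=K\ell^\gamma$ with $\ell=|x-y|>0$. Then $\cL_df(x)-\cL_df(y)\ge c(d,\alpha)(2-2^\gamma)K\ell^{\gamma-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), discard the region $|z|<L$ and take $L$ small. For (ii), the function $I(z)=K\ell^\gamma-f(x+z)+f(y+z)$ is nonnegative. With $v=x-y$,
\[I(z)+I(z+v)=2K\ell^\gamma-f(x+z+v)+f(y+z)\ge(2-2^\gamma)K\ell^\gamma.\]
Integrate $I(z)|z|^{-d-\alpha}$ over the disjoint balls $B(v,\ell/2)$ and $B(2v,\ell/2)$.
\end{proof}

\section{The radial formulation}\label{sec:radial}
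Write $\bu=u\,x/r$, and set
\[b=\frac ur,\qquad dm=\rho\,r^{n-1}dr,\qquad m(r,t)=\int_0^rdm,\qquad\bar\rho=\frac{nm}{r^n}.\]
The mass $m$ is constant along characteristic paths, and $\bar\rho$ is the mean density in the ball $B_r$. We have
\begin{equation}\label{eq:rhobar}
\dot{\bar\rho}=-nb\bar\rho,\qquad\pa_t\bar\rho=-n\rho b.
\end{equation}
Functions of $r$ will be regarded as radial functions on $\R^n$ or on $\R^{n+2}$.

\subsection{The kernels}
Fix a unit vector $e$ and define the symmetric kernels
\[\psi_0(r,s)=\fint_{\Sp^{n-1}}\frac{d\omega}{|re-s\omega|^p},\qquad\psi_1(r,s)=\fint_{\Sp^{n-1}}\frac{e\cdot\omega\,d\omega}{|re-s\omega|^p}.\]
Then \eqref{eq:u} becomes
\begin{equation}\label{eq:urad}
\dot u(r)=\int_0^\infty\big(\psi_1(r,s)u(s)-\psi_0(r,s)u(r)\big)\,dm(s).
\end{equation}
For $r<s$ we write $\psi_j(r,s)=s^{-p}\Psi_j(\xi)$ with $\xi=r/s$. Define also
\[\bar\Psi(\xi)=\frac n{\xi^n}\int_0^\xi\Psi_0(\sigma)\sigma^{n-1}d\sigma,\qquad
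k(r,s)=\begin{cases}\ \ \int_r^\infty\psi_0(\sigma,s)\sigma^{n-1}d\sigma,&s<r,\\[3pt]-\int_0^r\psi_0(\sigma,s)\sigma^{n-1}d\sigma,&s>r.\end{cases}\]

\begin{lemma}\label{lem:kernel}
The functions $\Psi_0$ and $\bar\Psi$ are increasing, and equal to $1$ at $\xi=0$. Moreover,
\begin{equation}\label{eq:kid}
\alpha k=r^{n-1}(r\psi_0-s\psi_1),\qquad\frac{\Psi_1}\xi=\Psi_0+\frac\alpha n\bar\Psi.
\end{equation}
For $s<r$ we have $k\ge r^{-\alpha}/\alpha$. With constants depending only on $n$,
\begin{equation}\label{eq:kbd}
c\le(1-\xi)^{1+\alpha}\Psi_0\le C,\qquad c\le\Psi_0-\Psi_1\le C,\qquad|k|\le\frac C\alpha|r-s|^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The function $|y-e|^{-p}$ is subharmonic in the unit ball, so its means over spheres and balls increase with the radius. The field $(y-se)|y-se|^{-p}$ has divergence $-\alpha|y-se|^{-p}$. Integrating it over $B_r$ when $s>r$, and over the complement when $s<r$, gives the first identity in \eqref{eq:kid}. The second identity restates the case $s>r$. The first two bounds in \eqref{eq:kbd} follow from
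\[|e-\xi\omega|^2=(1-\xi)^2+2\xi(1-e\cdot\omega)\]
and $p-2<n-\frac32$. The bounds on $k$ follow by integrating $1\le\Psi_0\le C(1-\xi)^{-1-\alpha}$.
\end{proof}

\subsection{The integrated form of $G$}
Define
\[W=\int_0^rG\,s^{n-1}ds,\qquad g=\frac W{r^n},\qquad\lambda=\frac1{r^n}\int_0^r\cL_n\rho\;s^{n-1}ds,\qquad\text{so that}\quad b=g+\lambda.\]
For radial flows the spectral gap equals $(n-1)r^{1-n}\pa_r(r^{n-2}u^2)$. Integrating \eqref{eq:G} therefore gives
\begin{equation}\label{eq:W}
\dot W=(n-1)r^nb^2\ge0.
\end{equation}

\begin{lemma}
Let $d\nu(s)=s^{-p}dm(s)$. Then
\begin{align}
\lambda(r)&=\frac1{r^n}\int_0^\infty k(r,s)\,dm(s)=\frac1{r^n}\int_0^rk(r,s)\,dm(s)-\frac1n\int_r^\infty\bar\Psi\Big(\frac rs\Big)d\nu(s),\label{eq:lam1}\\
\lambda&=\frac p{n^2}\,\cL_{n+2}\,\bar\rho.\label{eq:lam2}
\end{align}
Furthermore,
\begin{equation}\label{eq:b}
\dot b=-b^2-\alpha\lambda b+\cD b,\qquad\cD b(x)=\frac p{n|\Sp^{n+1}|}\int_{\R^{n+2}}\frac{b(y)-b(x)}{|x-y|^{p+2}}\rho(y)\,dy.
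\end{equation}
\end{lemma}

\begin{proof}
In the double integral $\int_{B_r}\cL_n\rho$, the pairs with both points in $B_r$ cancel. The remaining pairs give \eqref{eq:lam1}.

An integration by parts in the variable $e\cdot\omega$ shows that
\begin{equation}\label{eq:lift}
\psi_1(r,s)=\frac pn\,rs\fint_{\Sp^{n+1}}\frac{d\omega}{|re-s\omega|^{p+2}}.
\end{equation}
Let $f=\bar\rho-\rho_\infty=O(r^{-n/2})$. The bounded field $xf$ has divergence $n(\rho-\rho_\infty)$, so $\cL_n(xf)=n\lambda x$. On the other hand, $\int_{B_R}(x-y)|x-y|^{-p}dy\to0$ as $R\to\infty$. Hence the radial component of $\cL_n(xf)$ is
\[\int_0^\infty(f(r)-f(s))\,\psi_1(r,s)\,s^nds=\frac pn\,r\,\cL_{n+2}f.\]
This is the classical Bochner relation, and it proves \eqref{eq:lam2}.

Finally, \eqref{eq:urad}, \eqref{eq:kid} and \eqref{eq:lam1} give $\dot u/r=\int\frac sr\psi_1(b(s)-b(r))\,dm(s)-\alpha\lambda b$. By \eqref{eq:lift}, this is \eqref{eq:b}.
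\end{proof}

\begin{proposition}[No implosion]\label{prop:upper}
There are constants $C,C_0$ such that $\bar\rho\le C$ and $g\ge-C_0$ on $[0,T)$.
\end{proposition}

\begin{proof}
Let $K_0=\|G_0/\rho_0\|_{L^\infty}$. By \eqref{eq:W} we have $W\ge-K_0m$, that is, $g\ge-K_0\bar\rho/n$. So \eqref{eq:rhobar} and \eqref{eq:lam2} give
\[\dot{\bar\rho}\le\bar\rho\Big(K_0\bar\rho-\frac pn\cL_{n+2}\bar\rho\Big).\]
Since $u$ is bounded, $m(r,t)\le m(r+C,0)$. Thus $\bar\rho\le C(1+r^{-n})$, which has bounded integrals over unit balls of $\R^{n+2}$. By Lemma \ref{lem:L}(i), $\dot{\bar\rho}\le\bar\rho(C-\bar\rho)$ at a maximum of $\bar\rho$. Both claims follow.
\end{proof}

\section{A maximum principle for spherical shells}\label{sec:max}
Let $\theta=8(n+2)$. Choose $A_0\ge8C_0$ with $\theta A_0>\|b(\cdot,0)\|_{L^\infty}$, and define
\[A(r,t)=A_0+\int_r^\infty d\nu,\qquad\phi(r,t)=\theta A_0^{1-1/p}A(r,t)^{1/p}.\]
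Let $d\mu=r\,dm$. For an interval $E=[r_1,r_2]$ with $0\le r_1\le r_2$ and $r_2>0$, set
\[b_E=\fint_Eb\,d\mu=\frac{\int_Eu\,dm}{\int_Er\,dm}.\]
If $E$ is a single point, an average over $E$ means the value at that point.

\begin{proposition}\label{prop:max}
There is $\alpha_0(n)\in(0,\frac14]$ such that, if $\alpha\le\alpha_0$, then $|b_E|<\phi(r_2,t)$ for all $E=[r_1,r_2]$ and $t<T$. In particular, \eqref{eq:key} holds.
\end{proposition}

The rest of this section is the proof. \emph{Here all constants $C$ depend only on $n$}, and $\alpha\le\frac14$ is as small as needed in terms of $n$. By Lemma \ref{lem:kernel},
\begin{equation}\label{eq:quarter}
(1-\xi)\Psi_0+\bar\Psi\le C(1-\xi)^{-1/4}\le C\Psi_0^{1/4},\qquad\bar\Psi-1\le C\xi\,\Psi_0^{1/4}.
\end{equation}

The ratio $|b_E|/\phi(r_2)$ is continuous and initially less than $1$. It tends to zero as $r_2\to0$, since then $A\to\infty$. It also tends to zero as $r_2\to\infty$, since then $b_E=O(1/r_2)$. Both limits are uniform on compact time intervals. So if the proposition fails, there are a first time and an interval $E=[r_1,r_2]$ such that
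\begin{equation}\label{eq:contact}
|b_E|=\phi(r_2),\qquad|b_{E'}|\le\phi(\max E')\quad\text{for all intervals }E'.
\end{equation}
We work at this time. Note that $|b|\le\phi\le\theta A$.

\subsubsection*{Step 1: The local mass is small}
We claim that for all $r>0$,
\begin{equation}\label{eq:small}
\frac{m(r)}{r^p}\le C\alpha A(r),\qquad\int_r^\infty\frac rs\,d\nu(s)\le C\alpha A(r).
\end{equation}
For $\sigma\in[r,2r]$ we have $\lambda(\sigma)=b(\sigma)-g(\sigma)\le(\theta+1)A(r)$. By \eqref{eq:lam1} and the lower bound on $k$,
\[\frac{m(r)}{\alpha(2r)^p}\le(\theta+1)A(r)+\frac1n\int_\sigma^\infty\bar\Psi\Big(\frac\sigma s\Big)d\nu(s).\]
Average over $\sigma\in[r,2r]$. By \eqref{eq:quarter}, the last term contributes at most $CA(r)$. This proves the first bound. The second follows by summing over dyadic intervals, as $A$ is decreasing.

\subsubsection*{Step 2: The dynamics of $b_E$}
Introduce the normalized quantities
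\[a=A(r_2),\quad y=\frac Aa,\quad Y=y^{1/p},\quad y_0=\frac{A_0}a,\quad q=\frac b{b_E},\quad\beta=\frac{b_E}a,\quad\iota=\frac1a\int_{r_2}^\infty q\,d\nu.\]
Then $d\nu=-a\,dy$, and $y$ decreases from $1$ to $y_0$ on $[r_2,\infty)$. By \eqref{eq:contact}, $|q|\le Y$ and $|\beta|=\theta y_0^{1-1/p}$. Hence
\begin{equation}\label{eq:ranges}
|\iota|\le\int_0^1y^{1/p}dy\le1-\frac1{n+2},\qquad\theta y_0\le|\beta|\le\theta.
\end{equation}
Let $E$ move with the flow. Then
\[\dot b_E=-b_E^2+\fint_E\frac{\dot u}r\,d\mu,\qquad\dot A(r_2)=-p\int_{r_2}^\infty b\,d\nu.\]
At a first contact, the time derivative of $\log(|b_E|/\phi(r_2))$ is nonnegative. After division by $a$, this reads
\begin{equation}\label{eq:first}
0\le-\beta(1-\iota)+J,\qquad J=\frac1a\fint_E\int_0^\infty\Big(\frac sr\psi_1q(s)-\psi_0q(r)\Big)dm(s)\,d\mu(r).
\end{equation}
Split $J=J_{\rm in}+J_E+J_{\rm out}$ according to whether $s<r_1$, $s\in E$ or $s>r_2$.

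\subsubsection*{Step 3: The inner force and the self-interaction}
By \eqref{eq:contact}, $\int_\sigma^{r_2}(q-1)\,d\mu\le0$ for all $\sigma\le r_2$, with equality at $\sigma=r_1$. Therefore
\[\int_\sigma^{r_1}(q-1)\,d\mu\le0\quad(\sigma\le r_1),\qquad\int_{r_1}^\sigma(q-1)\,d\mu\ge0\quad(\sigma\in E).\]
For $s<r$ both kernels are nonnegative, $\psi_1$ increases in $s$, and $\psi_0$ decreases in $r$. By the layer cake formula, replacing $q$ by $1$ can only increase $J_{\rm in}$. The integrand then becomes $-\alpha r^{-n}k<0$. Thus
\begin{equation}\label{eq:Jin}
J_{\rm in}\le0.
\end{equation}

Let $z(r)=\mu([r_1,r])$ for $r\ge r_1$. Since $z\le rm$, \eqref{eq:small} gives
\begin{equation}\label{eq:z}
\frac{z(r)}{r^{p+1}A(r)}\le C\alpha,\qquad\text{and hence}\qquad-d\log y=\frac{d\nu}A\le C\alpha\,d\log z.
\end{equation}
If $r_1<r_2$, it follows that $1\le y\le(z/\mu(E))^{-C\alpha}$ on $E$. So
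\begin{equation}\label{eq:y2}
\fint_Ey^2d\mu\le1+C\alpha,
\end{equation}
which is trivial if $r_1=r_2$.

If $r_1=r_2$ then $J_E=0$. Otherwise the symmetry of $\psi_1$ cancels the singular part, and
\[J_E=-\frac1a\fint_Eq(r)\int_E(\psi_0-\psi_1)\,dm(s)\,d\mu(r).\]
By \eqref{eq:kbd} and \eqref{eq:small}, the inner integral is at most
\[C\big(m(r)r^{-p}+\nu([r,r_2])\big)\le Ca\,(\alpha y+y-1).\]
Using $|q|\le y$ on $E$ and \eqref{eq:y2}, we obtain
\begin{equation}\label{eq:JE}
|J_E|\le C\alpha.
\end{equation}

\subsubsection*{Step 4: The outer force}
With $\xi=r/s$, write
\[\langle f\rangle=\frac1a\fint_E\int_{r_2}^\infty f(r,s)\,d\nu(s)\,d\mu(r).\]
Since $\fint_Eq\,d\mu=1$ and $\langle1\rangle=1-y_0$,
\[J_{\rm out}=\iota-1+y_0+\Big\langle\Big(\frac{\Psi_1}\xi-1\Big)q(s)-(\Psi_0-1)q(r)\Big\rangle.\]
We compare $q$ with the profile that saturates \eqref{eq:contact} on all intervals $[r_1,\sigma]$, namely
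\[q^*=\frac{d(zY)}{d\mu}=Y-Z,\qquad Z(r)=\frac{Y(r)z(r)}{p\,r^{p+1}A(r)}\ge0.\]
By \eqref{eq:contact}, $\int_{r_1}^\sigma(q-q^*)\,d\mu\le0$ for all $\sigma\ge r_1$, with equality at $\sigma=r_2$. Therefore
\[\int_{r_2}^\sigma(q-q^*)\,d\mu\le0\quad(\sigma\ge r_2),\qquad\int_\sigma^{r_2}(q-q^*)\,d\mu\ge0\quad(\sigma\in E).\]
The weight of $q(s)\,d\mu(s)$ in the bracket is $(\Psi_1/\xi-1)s^{-p-1}$. It is nonnegative and decreases to zero in $s$. The weight $\Psi_0-1$ is nonnegative and increases in $r$. So replacing $q$ by $q^*$ can only increase the bracket. By \eqref{eq:kid} and $q^*(s)\le1$,
\[J_{\rm out}\le\iota-1+y_0+\Big\langle(\Psi_0-1)(q^*(s)-q^*(r))+\frac\alpha n\bar\Psi\Big\rangle.\]
The function $r^{p+1}Z$ is increasing, since $z$ and $Y/A$ are. Also $Z\le C\alpha Y$ by \eqref{eq:z}. For $r\in E$ and $s>r_2$ we have $Y(r)\ge1$, and so
\[q^*(s)-q^*(r)\le Y(s)-1+(1-\xi^{p+1})Z(r)\le Y(s)-1+C\alpha(1-\xi)Y(r).\]
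Let $D=\langle(\Psi_0-1)(1-Y(s))\rangle$, a finite nonnegative number. With \eqref{eq:quarter} we get
\[J_{\rm out}\le\iota-1+y_0-D+C\alpha\big\langle Y(r)\Psi_0^{1/4}\big\rangle.\]
Now $\langle\Psi_0(1-Y(s))\rangle\le1+D$, and $\langle(1-Y(s))^{-1/2}\rangle\le\int_0^1(1-y^{1/p})^{-1/2}dy\le C$. H\"older's inequality with exponents $4,2,4$ gives
\begin{equation}\label{eq:holder}
\big\langle f\,\Psi_0^{1/4}\big\rangle\le C(1+D)^{1/4}\langle f^4\rangle^{1/4}.
\end{equation}
For $f=Y(r)$ we have $f^4\le y(r)^2$, so \eqref{eq:y2} yields
\begin{equation}\label{eq:Jout}
J_{\rm out}\le\iota-1+y_0-D+C\alpha(1+D).
\end{equation}

\subsubsection*{Step 5: The contradiction}
Insert \eqref{eq:Jin}, \eqref{eq:JE} and \eqref{eq:Jout} into \eqref{eq:first}. For small $\alpha$,
\begin{equation}\label{eq:final}
(1+\beta)(1-\iota)+\tfrac12D\le y_0+C\alpha.
\end{equation}
In view of \eqref{eq:ranges}, this shows that $D\le C$.

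We also need a lower bound on $\beta$. Average \eqref{eq:lam1} over $E$ with respect to $\mu$. The mass in $[0,r_1)$ makes a nonnegative contribution. So does the mass in $E$, because by \eqref{eq:kid}
\[r^{1-n}k(r,s)+s^{1-n}k(s,r)=\alpha^{-1}(r+s)(\psi_0-\psi_1)\ge0.\]
Hence $\fint_E\lambda\,d\mu\ge-\frac an\langle\bar\Psi\rangle$. By \eqref{eq:quarter}, \eqref{eq:holder} with $f=\xi$, and \eqref{eq:small}, we have $\langle\bar\Psi\rangle\le1+C\alpha^{1/4}$. Since $g\ge-C_0\ge-a/8$ and $n\ge2$,
\[\beta\ge-\frac18-\frac1n-C\alpha^{1/4}\ge-\frac34.\]
For such $\beta$ we have $1+\beta-|\beta|/8\ge1/8$. So \eqref{eq:ranges} gives
\[(1+\beta)(1-\iota)-y_0\ge\frac{1+\beta-|\beta|/8}{n+2}\ge\frac1{8(n+2)}.\]
This contradicts \eqref{eq:final} when $\alpha\le\alpha_0(n)$, and Proposition \ref{prop:max} is proved.\qed

\section{Estimates at the origin}\label{sec:origin}
Constants may again depend on $\alpha$, $T$ and the data.

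\begin{proposition}\label{prop:origin}
If $|b|\le CA^{1/p}$ on $[0,T)$, then $b$ is bounded on $[0,T)$.
\end{proposition}

The proof relies on $2/p<1$. Fix $\kappa$ with $0<\kappa<\alpha(1-2/p)$.

\subsubsection*{Step 1: An estimate on $W$}
Let $\overline W(r,t)=\max_{[0,r]}W(\cdot,t)\ge0$. Since $\bar\Psi\ge1$, \eqref{eq:lam1} gives
\[\frac{A(\sigma)-A_0}n\le\frac C{\sigma^n}\int_0^\sigma\frac{dm(s)}{(\sigma-s)^\alpha}+g(\sigma)-b(\sigma).\]
By Young's inequality, $b(\sigma)$ can be absorbed on the left at the cost of a constant. Averaging over $\sigma\in[r/2,r]$, we find
\[A(r)\le C\big(1+r^{-n}\overline W+mr^{-p}\big).\]
Then \eqref{eq:W} gives $\dot W\le Cr^nA^{2/p}\le C(r^n+\overline W+r^{n-2}m^{2/p})$. The right side increases with $r$, and paths do not cross. So Gronwall's inequality applies to $\overline W$, and along every path $r(t)$,
\begin{equation}\label{eq:Wbd}
W\le Cm+C\int_0^t\big(r(t')^n+r(t')^{n-2}m^{2/p}\big)\,dt'.
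\end{equation}

\subsubsection*{Step 2: A lower bound on $\bar\rho$}
Let $\varphi(\zeta)=2-\exp(-\zeta^\kappa)\in[1,2]$. By scaling and dominated convergence, $\zeta^{\alpha-\kappa}\cL_{n+2}\varphi(\zeta)$ tends to $\cL_{n+2}(|\cdot|^\kappa)(e)$ as $\zeta\to0$. This limit is negative, because $|x|^\kappa$ is strictly subharmonic. Away from zero, $\cL_{n+2}\varphi$ is bounded. Thus
\begin{equation}\label{eq:varphi}
\cL_{n+2}\varphi(\zeta)\le C-c\,\zeta^{\kappa-\alpha}\qquad(\zeta>0).
\end{equation}
Let $\eta(t)=\frac14(\inf\rho_0)e^{-\Gamma t}$ and $\zeta=r\eta^{-1/\alpha}$. We claim that $\bar\rho>\eta\varphi(\zeta)$ on $[0,T)$ if $\Gamma$ is large. The constants below are independent of $\Gamma$.

Consider a first contact point $(r,t)$. We have $r>0$, since $\varphi$ has infinite slope at zero. Along the path through this point, $\bar\rho\ge\eta(t)$ at earlier times, while $\bar\rho\le2\eta(t)$ at time $t$. So $r(t')^n\le2r^n$ for $t'\le t$. Also $mr^{-p}\le\zeta^{-\alpha}$. Now \eqref{eq:Wbd} gives
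\[g\le C\big(1+\zeta^{-2\alpha/p}\big).\]
Since the barrier touches $\bar\rho$ from below, \eqref{eq:lam2} and \eqref{eq:varphi} give $\lambda\le C-c\,\zeta^{\kappa-\alpha}$. As $\alpha-\kappa>2\alpha/p$, we conclude that $b=g+\lambda\le C$. With $\vartheta=\zeta\varphi'/\varphi\in[0,\kappa]$,
\[\frac d{dt}\log\frac{\bar\rho}{\eta\varphi(\zeta)}=-(n+\vartheta)b+\Gamma\Big(1-\frac\vartheta\alpha\Big)\ge-C+\Gamma\Big(1-\frac\kappa\alpha\Big)\]
along the path. For large $\Gamma$ this is positive, which is impossible at a first contact.

Hence $c\le\bar\rho\le C$, and $r(t)$ is comparable to $r(0)$ on every path. Moreover $A\le C(1+r^{-\alpha})$. With \eqref{eq:Wbd} and $g\ge-C_0$, this gives
\begin{equation}\label{eq:sub}
|b|+|\lambda|\le C\big(1+r^{-2\alpha/p}\big).
\end{equation}

\subsubsection*{Step 3: A bound on $b$}
The function $U(r)=r/(1+r^\kappa)$ is increasing and concave, and
\[\omega(r):=1-\frac{rU'}U=\frac{\kappa r^\kappa}{1+r^\kappa}.\]
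Take $K>\sup|u_0|/U$. We claim that $|u|/U=|b|(1+r^\kappa)<Ke^{\Gamma t}$ if $\Gamma$ is large. Again a first contact can occur only at some $r>0$. In \eqref{eq:urad}, bound $U(s)$ by its tangent line at $r$, and use \eqref{eq:kid} and \eqref{eq:lam1}. This gives
\[\frac d{dt}\log\frac{|u|}U\le-(1-\omega)(b+\alpha\lambda)-\omega\int_0^\infty(\psi_0-\psi_1)\,dm.\]
By \eqref{eq:kbd}, the integral is at least $c\,mr^{-p}\ge c\,r^{-\alpha}$. By \eqref{eq:sub} and the choice of $\kappa$, the right side is bounded above by a constant. Taking $\Gamma$ larger than this constant proves the claim, and with it Proposition \ref{prop:origin}.\qed

\section{Propagation of regularity}\label{sec:reg}
We now prove Theorem \ref{thm:crit}. Assume that $|b|\le C$ on $[0,T)$. Then $r(t)$ is comparable to $r(0)$ on every path, and $c\le\bar\rho\le C$. The ratio $h=W/m$ satisfies
\begin{equation}\label{eq:h}
\dot h=\frac{n(n-1)b^2}{\bar\rho},\qquad g=\frac{h\bar\rho}n.
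\end{equation}
So $h$, $g$ and $\lambda$ are bounded. We have no pointwise bounds on $\rho$ yet.

\subsection{A H\"older estimate on $\bar\rho$}
Fix $\gamma\in(\frac12+\alpha,1)$. To get estimates that are uniform at infinity, set
\[w=(1+r^2)^{1/2},\qquad f=w(\bar\rho-\rho_\infty).\]
The function $f$ is bounded. Indeed, it is bounded initially, and $|m(r,t)-m(r,0)|\le Cr^{n-1}$ for $r\ge1$ because $u$ is bounded. By \eqref{eq:lam2}, $w\lambda=\frac p{n^2}(\cL_{n+2}f+\mathcal Rf)$, where
\[\mathcal Rf(x)=\frac1{|\Sp^{n+1}|}\int_{\R^{n+2}}\Big(1-\frac{w(x)}{w(x+z)}\Big)\frac{f(x+z)}{|z|^{p+2}}\,dz.\]
The factor in parentheses and its $x$-gradient are at most $C\min\{|z|,1\}(1+w(x)/w(x+z))$. This is integrable against $|z|^{-p-2}$, uniformly in $x$. Consequently,
\begin{equation}\label{eq:R}
\|\mathcal Rf\|_{C^\gamma}+\|w\lambda\|_{C^{\gamma-\alpha}}\le C\|f\|_{C^\gamma}.
\end{equation}

For $0\le r_1<r_2$ we write $\ell=r_2-r_1$ and $\delta F=F(r_2)-F(r_1)$. Let $\eps\in(0,1)$, $\Gamma\ge2/\eps$ and $K(t)=\Gamma e^{\Gamma t}$. In this subsection, constants are independent of $\Gamma$, and depend on $\eps$ only where indicated.

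\begin{lemma}\label{lem:g}
Suppose that $[f(t')]_\gamma\le K(t')$ for all $t'\le t$. Then at time $t$, for $\ell\le1$,
\[|\delta(wg)|\le\Big(C\eps^\alpha+C\ell^\alpha+\frac{C_\eps}\Gamma\Big)K\ell^{\gamma-\alpha}.\]
\end{lemma}

\begin{proof}
Put $r=r_2$ and $\tilde K(t')=K(t')/w(r)$. When no time is shown, $K$ and $\tilde K$ are taken at time $t$. Let $I(t')$ be the interval between the paths through $r_1$ and $r_2$. At earlier times, $\delta$ refers to the endpoints of $I(t')$.

On $I(t')$, $w$ is comparable to $w(r)$, so $\bar\rho$ has $\gamma$-H\"older seminorm at most $C\tilde K(t')$ there. From $nm=r^n\bar\rho$ we get, for all intervals $I'\subset I(t')$,
\begin{equation}\label{eq:mass}
\int_{I'}dm\le Cr^n\Big(\tilde K(t')|I'|^\gamma+\frac{|I'|}r\Big),\qquad\frac{|I(t')|}r\le C\Big(\frac{\delta m}{r^n}+\tilde K|I(t')|^\gamma\Big).
\end{equation}
By \eqref{eq:h}, $|\delta(wg)|\le Cw(r)|\delta h|+CK\ell^\gamma$. So it suffices to estimate $\delta h$.

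\smallskip
\emph{Case 1: $\ell/r\ge\eps\tilde K\ell^\gamma$.} Then $w(r)/r\ge\eps\Gamma\ge2$, so $r\le1$. By \eqref{eq:mass}, $\delta m\le C_\eps r^{n-1}\ell$, and then
\[\frac{|I(t')|}\ell\le C_\eps\Big(1+\Big(\frac{|I(t')|}\ell\Big)^\gamma\Big).\]
Hence $|I(t')|\le C_\eps\ell$. Using \eqref{eq:h}, $b=\lambda+h\bar\rho/n$ and \eqref{eq:R}, we find
\[|\delta\dot h(t')|\le C|\delta h(t')|+C_\eps K(t')\ell^{\gamma-\alpha}.\]
Initially $h$ is Lipschitz, and $1+\int_0^tK\,dt'=K/\Gamma$. Gronwall's inequality gives $|\delta h|\le C_\eps\Gamma^{-1}K\ell^{\gamma-\alpha}$.

\smallskip
\emph{Case 2: $\ell/r<\eps\tilde K\ell^\gamma$.} Now $\delta m\le Cr^n\tilde K\ell^\gamma$, but $I(t')$ may have been much longer than $\ell$. We control the total variation in time of its volume. On a path with radius $s$ let $V=s^n/n$ and $Q=\dot V=s^nb=W+s^n\lambda$. The kernel $k(\cdot,s)$ is decreasing on each side of $s$. So by \eqref{eq:lam1}, mass outside $I(t')$ makes a nonpositive contribution to $\delta(Q-W)$, and
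\[\delta Q\le|\delta W|+CS,\qquad S(t')=\int_{I(t')}\frac{dm(s)}{\operatorname{dist}(s,\pa I(t'))^\alpha}.\]
Since $\delta V\ge0$ and $\delta V(0)\le C\delta m$, this one-sided bound implies
\[\delta V(t')+\int_0^{t'}|\delta Q|\le C\delta m+C\int_0^{t'}(|\delta W|+S).\]
Next, $\dot W=\frac{n-1}nQ^2/V$ is a Lipschitz function of $(Q,V)$ on the cone $|Q|\le CV$. So $|\delta\dot W|\le C(|\delta Q|+\delta V)$. Also $|\delta W(0)|\le C\delta m$. Gronwall's inequality yields
\[|\delta W|\le C\delta m+C\int_0^tS\,dt'.\]
Split the integral $S$ at distance $L=\ell/\eps$ from the endpoints, and use \eqref{eq:mass} on dyadic scales below $L$:
\begin{align*}
S(t')&\le L^{-\alpha}\delta m+Cr^n\Big(\tilde K(t')L^{\gamma-\alpha}+\frac{L^{1-\alpha}}r\Big)\\
&\le r^n\ell^{\gamma-\alpha}\big(C\eps^\alpha\tilde K+C_\eps\tilde K(t')\big).
\end{align*}
Finally, $|\delta h|\le Cr^{-n}(|\delta W|+\delta m)$ and $\int_0^t\tilde K\,dt'\le\tilde K/\Gamma$. The lemma follows.
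\end{proof}

\begin{proposition}\label{prop:holder}
The norms $\|f\|_{C^\gamma}$ and $\|b\|_{C^{\gamma-\alpha}}$ are bounded on $[0,T)$.
\end{proposition}

\begin{proof}
We show that $[f]_\gamma<K(t)$ if $\eps$ is small and $\Gamma$ is large. This holds initially. At a first violation there are $r_1<r_2$ and a sign such that $\pm\delta f=K\ell^\gamma$. Since $f$ is bounded, $\ell^\gamma\le C/\Gamma$. Regarding $f$ as an even function on $\R$, we have
\[\pa_rf(r_1)=\pa_rf(r_2)=\pm\gamma K\ell^{\gamma-1},\qquad\pm\pa_t\delta f\ge\Gamma K\ell^\gamma.\]
The identity
\begin{equation}\label{eq:rhof}
n\rho=n\rho_\infty+\Big(\frac nw-\frac{r^2}{w^3}\Big)f+\frac rw\,\pa_rf
\end{equation}
has bounded Lipschitz coefficients, so $|\delta\rho|\le CK\ell^\gamma$. By Lemma \ref{lem:L}(ii), \eqref{eq:R} and Lemma \ref{lem:g},
\[\pm\delta(wb)\ge\Big(c-C\eps^\alpha-C\ell^\alpha-\frac{C_\eps}\Gamma\Big)K\ell^{\gamma-\alpha}\ge0,\]
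if we first take $\eps$ small and then $\Gamma$ large. By \eqref{eq:rhobar}, $\pa_tf=-n\rho\,wb$. Since $wb$ is bounded,
\[\pm\pa_t\delta f=\mp n\rho(r_1)\,\delta(wb)\mp n\,(wb)(r_2)\,\delta\rho\le CK\ell^\gamma.\]
This is a contradiction for large $\Gamma$. The bound on $b$ now follows from \eqref{eq:R} and Lemma \ref{lem:g}.
\end{proof}

\subsection{Pointwise bounds on $\rho$ and $G$}
Multiply \eqref{eq:rhof} by a cutoff adapted to a ball $B(x,L)\subset\R^{n+2}$, $L\le1$. Integrate the last term by parts, with $f-f(x)$ in place of $f$. This shows that the mean of $\rho$ over the ball is at most $CL^{\gamma-1}$. By covering, the means over larger balls are bounded. With Proposition \ref{prop:holder},
\[|\cD b|\le C+C\sum_{j\ge0}2^{-j(2\gamma-2\alpha-1)}\le C,\]
as $\gamma>\frac12+\alpha$. By \eqref{eq:b}, $\dot b$ is bounded.

Let $\tau=1/\rho$ and $F=G/\rho$. Equations \eqref{eq:rho} and \eqref{eq:G} give
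\begin{equation}\label{eq:F}
\dot\tau=\tau\,\div\bu=F+\tau\cL_n\rho,\qquad\dot F=(n-1)\,\tau b\,(2\div\bu-nb).
\end{equation}
It follows that
\[\Big|\frac d{dt}\big(F-2(n-1)b\tau\big)\Big|=(n-1)\,|2\dot b+nb^2|\,\tau\le C\tau.\]
So $\|F(t)\|_{L^\infty}\le C+C\sup_{t'\le t}\|\tau(t')\|_{L^\infty}$. At a maximum of $\tau$ we have $\cL_n\rho\le0$, and hence $\dot\tau\le F$. By Gronwall's inequality, $\tau$ and $F$ are bounded.

Now $\dot\rho\le\rho(C\rho-\cL_n\rho)$. Since $\bu$ is bounded, so is the mass in every unit ball. By Lemma \ref{lem:L}(i), $\dot\rho\le\rho(C-\rho)$ at a maximum of $\rho$. We have shown that
\begin{equation}\label{eq:bounds}
c\le\rho\le C,\qquad|G|\le C\qquad\text{on }[0,T).
\end{equation}
By conservation of mass, $\pa r(t)/\pa r(0)$ is also bounded above and below. So the flow map is uniformly bi-Lipschitz.

\subsection{Higher regularity}
Let $\Delta_j$, $j\ge1$, be the Littlewood-Paley projections on $\R^n$, with kernels $\chi_j$. As $\bu$ is curl free,
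\begin{equation}\label{eq:uj}
\|\Delta_j\bu\|_{L^\infty}\le C2^{-j}\|\Delta_j(G+\cL_n\rho)\|_{L^\infty}.
\end{equation}
In particular, \eqref{eq:bounds} bounds $\bu$ in $C^{1-\alpha}$.

\subsubsection*{Step 1: A small H\"older exponent}
We claim that $[\rho]_\beta<K$ for a small $\beta\le\alpha/2$ and a large constant $K$. At a first contact, $\rho(x)-\rho(y)=K\ell^\beta\le C$ with $\ell=|x-y|\le1$. Moreover,
\[-\cL_n\rho(x)\le K\int\big((\ell+|z|)^\beta-\ell^\beta\big)\psi(|z|)\,dz\le C\beta K\ell^{\beta-\alpha},\]
with $C$ independent of $\beta$ and $K$. Let $x$ and $y$ move with the flow, so that $|\dot\ell|\le C\ell^{1-\alpha}$. Since $\dot\rho=-\rho\cL_n\rho-\rho G$, Lemma \ref{lem:L}(ii) gives
\begin{align*}
\frac d{dt}\big(\rho(x)-\rho(y)-K\ell^\beta\big)&\le-\rho(y)\big(\cL_n\rho(x)-\cL_n\rho(y)\big)-K\ell^\beta\cL_n\rho(x)+C+C\beta K\ell^{\beta-\alpha}\\
&\le(-c+C\beta)K\ell^{\beta-\alpha}+C.
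\end{align*}
This is negative for small $\beta$ and large $K$, which proves the claim. Call this exponent $\beta_0$. By \eqref{eq:uj}, $\bu$ is bounded in $C^{1-\alpha+\beta_0}$.

\subsubsection*{Step 2: Bootstrap}
Suppose that $\rho$ is bounded in $C^\beta$ with $\beta_0\le\beta<1$. We show that it is bounded in $C^{\beta'}$ whenever $\beta<\beta'\le\beta+\beta_0$ and $\beta'\notin\{\alpha,1\}$.

By the commutator identity of \cite{CET}, $\rho_j=\Delta_j\rho$ satisfies
\begin{gather*}
\dot\rho_j+\rho\,\cL_n\rho_j=-\rho\,\Delta_jG-R_j,\\
R_j(x)=\int\nabla\chi_j(z)\cdot\big(\bu(x-z)-\bu(x)\big)\big(\rho(x-z)-\rho(x)\big)\,dz.
\end{gather*}
Here $|R_j|\le C2^{j(\alpha-\beta-\beta_0)}$. At a maximum of $|\rho_j|$ we have $\operatorname{sgn}(\rho_j)\cL_n\rho_j\ge c\,2^{j\alpha}|\rho_j|$, as in \cite{WZ}. Indeed, take a nonzero Schwartz function $\chi\ge0$ with Fourier support in a small ball. Then $\psi(|z|)\ge c\,2^{jp}\chi(2^jz)$, and convolution with $\chi(2^j\cdot)$ annihilates $\rho_j$. Therefore
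\[\|\rho_j(t)\|_{L^\infty}\le C2^{-j\beta'}+C2^{-j\alpha}\sup_{t'\le t}\|\Delta_jG(t')\|_{L^\infty}.\]
If $\beta'<\alpha$, we are done by \eqref{eq:bounds}. Otherwise let $\sigma=\beta'-\alpha\in(0,\beta)$. Since $G=\rho F$, we obtain
\begin{equation}\label{eq:schauder}
\|\rho(t)\|_{C^{\beta'}}+\|\div\bu(t)\|_{C^\sigma}\le C+C\sup_{t'\le t}\|F(t')\|_{C^\sigma}.
\end{equation}
Note that $nb$ is the mean of $\div\bu$ over $B_r$, so $\|b\|_{C^\sigma}\le\|\div\bu\|_{C^\sigma}$. Integrating \eqref{eq:F} along the bi-Lipschitz flow gives
\[\|F(t)\|_{C^\sigma}\le C+C\int_0^t\big(\|\div\bu\|_{C^\sigma}+\|\div\bu\|_{L^\infty}\|b\|_{C^\sigma}\big)\,dt'.\]
One factor in the last product is already known to be bounded. At the first step with $\beta'>\alpha$ we have $\sigma\le\beta_0<\gamma-\alpha$, so $\|b\|_{C^\sigma}\le C$ by Proposition \ref{prop:holder}. At every later step, $\div\bu$ is bounded by the previous one. In both cases the integrand is at most $C\|\div\bu\|_{C^\sigma}$, and Gronwall's inequality bounds both sides of \eqref{eq:schauder}.

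After finitely many steps we reach $\beta'>1$, and then $\sigma>1/2$. By \eqref{eq:uj} and \eqref{eq:schauder}, $\|\rho\|_{C^1}+\|\bu\|_{C^{3/2}}$ is bounded on $[0,T)$. Theorem \ref{thm:local} gives $T<T_*$. This proves Theorem \ref{thm:crit}.\qed

\subsection{Global regularity}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $T_*<\infty$ and take $T=T_*$. By Propositions \ref{prop:max} and \ref{prop:origin}, $b$ is bounded on $[0,T_*)$. This contradicts Theorem \ref{thm:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Since $0\le\psi_1<\psi_0$, the right side of \eqref{eq:urad} is positive at a negative minimum of $u$. So $b\ge0$ on $[0,T_*)$. By \eqref{eq:W} and \eqref{eq:b},
\[\dot g=b\big((n-1)b-ng\big),\qquad\dot b=b\big(\alpha g-(1+\alpha)b\big)+\cD b.\]
Let $B>0$ exceed the initial suprema of $b$ and $g$. As long as $b\le B$, we have $\dot g\le nb(B-g)$, and so $g\le B$. At a first point where $b=B$ we would have $\cD b\le0$ and $\dot b\le-B^2$, which is impossible. Hence $0\le b<B$, and Theorem \ref{thm:crit} gives $T_*=\infty$.
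\end{proof}

\section{Comments on extensions}\label{sec:end}
The restriction $\alpha\le\alpha_0(n)$ is used only in Proposition \ref{prop:max}. For every $\alpha<1/2$, Sections \ref{sec:origin} and \ref{sec:reg} show that a radial solution stays smooth as long as \eqref{eq:key} holds. We have not proved \eqref{eq:key} in that whole range. The condition $\alpha<1/2$ is what makes $\dot b$ bounded before any pointwise information on $\rho$ is available.

The assumption $n\ge2$ enters twice: through $1/n<1$ in Step 5 of Section \ref{sec:max}, and through $2/p<1$ in Section \ref{sec:origin}. Radial symmetry is used throughout, starting with the monotonicity \eqref{eq:W}. Our results do not cover flows with swirl or without symmetry. Since the constants depend on $T$, they also do not describe the behavior as $t\to\infty$.

\end{document}
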